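\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\R}{\mathbf R}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\n}{\mathbf n}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{On the existence of skew branes, and on skew loops on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed submanifold of codimension 2 in affine space is called a skew brane if its tangent spaces are pairwise non-parallel. In every dimension $n\ge3$ we find the least number of pairs of parallel tangent spaces for generic members of each regular homotopy class of immersions and each isotopy class of embeddings. In particular, an embedded closed connected submanifold is isotopic to a skew brane if and only if it is non-orientable or has zero Euler characteristic. We also answer a question of Ghomi and Solomon by exhibiting complete negatively curved surfaces that are not quadrics and carry no skew loops.

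{\it MSC}: 53A07, 53A05, 57R40, 57R42

{\it Key words}: skew branes, skew loops, Gauss map, Whitney trick, convex integration, ruled surfaces
\end{abstract}

\section{Introduction and formulation of results}

H. Steinhaus conjectured in 1966 that every closed space curve has two parallel tangent lines. B. Segre \cite{Se} found counterexamples, now called {\it skew loops}, and Y.-Q. Wu \cite{Wu} found them in all knot types. Their analog in higher dimensions is a {\it skew brane}: an immersion $f:M^n\to\R^{n+2}$ of a closed connected manifold whose Gauss map, with values in the Grassmannian of non-oriented $n$-planes, is injective. This Grassmannian has dimension $2n$, so a generic Gauss map has finitely many double points, and they survive small perturbations.

Most known results on skew branes are negative. None lies on a sphere, as was shown for generic immersions by J. White \cite{Wh}. S. Tabachnikov \cite{Ta} extended this to non-degenerate quadrics, and J.-P. Sha and B. Solomon \cite{S-S} removed the genericity assumption. H.-F. Lai \cite{Lai} found a topological obstruction: {\it an embedded oriented submanifold with Euler characteristic $\chi\ne0$ is not skew, and generically has at least $\chi^2/4$ pairs of parallel tangent spaces.}

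Problem 5 of \cite{Ta} asks for examples. Tabachnikov and Yu. Tyurina \cite{T-T} constructed skew odd-dimensional spheres and a skew 2-torus by perturbing the standard ones. We know of no other examples with $n\ge2$ in the literature.

We solve the existence problem for all $n\ge3$. If $M$ is oriented and $n=2k$, let $e$ be the Euler class of the normal bundle of $f$, and put
$$\mu(f)=\frac14\,\bigl|\chi(M)^2-\langle e^k,[M]\rangle^2\bigr|.$$
If $n$ is odd or $M$ is non-orientable, put $\mu(f)=0$.

\begin{theorem}\label{main}
Let $f:M^n\to\R^{n+2}$, $n\ge3$, be a smooth immersion of a closed connected manifold. Then $f$ is regularly homotopic to an arbitrarily $C^0$-close immersion whose Gauss map is an immersion with exactly $\mu(f)$ double points, all transverse. If $f$ is an embedding, the homotopy can be chosen to be an isotopy.

Every generic immersion regularly homotopic to $f$ has at least $\mu(f)$ pairs of parallel tangent spaces. If $\mu(f)>0$, no immersion regularly homotopic to $f$ is a skew brane.
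\end{theorem}

The normal Euler class of an embedded oriented submanifold vanishes. Hence Theorem \ref{main} contains the following statement.

\begin{theorem}\label{emb}
A closed connected submanifold $M^n\subset\R^{n+2}$, $n\ge3$, is isotopic to a skew brane if and only if $M$ is non-orientable or $\chi(M)=0$. In the remaining case Lai's bound $\chi^2/4$ is attained in the isotopy class of $M$.
\end{theorem}

For instance, all knotted spheres of odd dimension are isotopic to skew branes. Since closed 3-manifolds embed in $\R^5$ \cite{Wa}, every connected one is an embedded skew brane there. Adding the examples of \cite{Se,T-T} for $n=1,2$, we obtain in all dimensions: {\it a closed connected orientable manifold has a skew embedding in codimension 2 if and only if it embeds in codimension 2 and has zero Euler characteristic.} We do not settle the isotopy problem for $n=2$.

The lower bound in Theorem \ref{main} is the computation of \cite{Lai,T-T}; what is new is the construction. The Whitney trick \cite{Wy} removes double points of the Gauss map, but the resulting map is no longer a Gauss map. We correct it in one coordinate direction at a time, as in Gromov's convex integration \cite{Gr}. The relation involved is not ample, and in place of ampleness we use the fact that a certain 1-form is not closed. Non-closed forms also drive the example of a skew sphere in \cite{T-T}, and the mechanism is akin to the displacement of non-Lagrangian submanifolds \cite{L-S,Po,Us}. The topological part of the argument is related to the lifting of generic maps to embeddings, see \cite{Me}.

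Our last result concerns loops on surfaces. M. Ghomi and Solomon \cite{G-S} proved that {\it a connected surface with a point of positive curvature and no skew loops lies on a quadric}. They asked whether the same holds with a point of negative curvature \cite[Appendix B]{G-S}. Solomon confirmed this for negatively curved tubes \cite{So1}. He also announced that, at a point of negative curvature, perturbing small ellipses of bounded eccentricity yields no skew loops \cite{So2}. We show that the answer is no.

\begin{theorem}\label{ruled}
For any smooth function $h$ on $\R$, every closed $C^1$ immersed curve on the surface $z=xy+h(x)$ has a pair of parallel tangent lines.
\end{theorem}

These ruled surfaces are complete and negatively curved, and they are quadrics only when $h''$ is constant. The simplest counterexample is the Cayley cubic $z=xy+x^3$. Theorem \ref{ruled} is a counterpart of the theorem of \cite{Ta} on ruled developable discs.

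\section{Proof of Theorem \ref{main}}

Write $f=(g,v):M\to\R^{n+1}\times\R$. Let $M^\circ$ be the set where $g$ is an immersion, and let $\nu:M^\circ\to\RP^n$ be the normal line of $g$. For $p\in M^\circ$ we identify $T_pM$ with the hyperplane $E=\nu(p)^\perp$ by $dg$. A point of $M^\circ$ is {\it regular} if $d\nu$ is invertible there. A line in $\RP^n$ is {\it ordinary} if it is a regular value of $\nu$ and is not orthogonal to $dg(T_qM)$ for any $q\notin M^\circ$.

Call a 1-form $\beta$ on $M$ {\it admissible} if it equals $dv$ outside a compact set of regular points. Let $G_\beta(p)$ be the image of $(dg,\beta):T_pM\to\R^{n+2}$. Thus $G_{dv}$ is the Gauss map of $f$. The map $G_\beta$ is automatically an immersion at regular points, and for $p\in M^\circ$
$$G_\beta(p)=G_\beta(q)\iff q\in M^\circ,\quad\nu(p)=\nu(q),\quad\beta(p)=\beta(q).$$
A {\it double point} is an unordered pair of distinct points with the same image under $G_\beta$; these points are its {\it ends}. The set
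$$Z=\{(p,q)\in M^\circ\times M^\circ\mid p\ne q,\ \nu(p)=\nu(q),\ p\text{ or }q\text{ is regular}\}$$
is an $n$-manifold depending only on $g$. The double points in $Z$ are the zeros of the section $\alpha(p,q)=\beta(p)-\beta(q)$ of $E^*$.

All general position statements below follow from the multijet transversality theorem \cite{G-G}. A set is said to have dimension $d$ if it lies in a countable union of submanifolds of dimension at most $d$, and codimension is understood accordingly. A generic $f$ has the following properties.

\begin{itemize}
\item[(G1)] $M\setminus M^\circ$ is a submanifold of codimension 2. Outside a set of codimension 2, the critical points of $\nu$ are folds. The ordinary lines form an open dense set, over which $\nu$ is a finite covering.
\item[(G2)] The equation $\nu(p)=\nu(q)$, $p\ne q$, cuts out an $n$-manifold transversally. Outside a subset of codimension 1 of it, $d\nu_p-c\,d\nu_q$ has rank at least 2 for all real $c$. (These differentials are two arbitrary symmetric matrices, and $n\ge3$.)
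\item[(G3)] The Gauss map is an immersion with finitely many double points. They are transverse, have ends in $M^\circ$, and have distinct ordinary normal lines. (The Gauss map is singular where the two second fundamental forms share a null vector, which has codimension $n+1$.)
\end{itemize}

Eventually $g$ will be frozen, and $G_\beta$ will be an immersion with all its double points in $Z$. By {\it perturbing $v$} we then mean adding a $C^\infty$-small generic function to $v$, and its differential to $\beta$. This restores (G3) for $G_\beta$, and we do it whenever needed.

A transverse double point is a non-degenerate zero of $\alpha$, so local orientations of $Z$ and $E$ give it a sign. Two distinct double points form a {\it Whitney pair} if, for some orderings of their ends, they are joined by a path in $Z$ and have opposite signs for orientations continued along this path.

If $M$ is oriented, then $Z$ and $E$ are oriented, and $Z$ splits into two {\it classes}: a pair is positive or negative according as the oriented normals of $g$ are equal or opposite. If $M$ is non-orientable, we regard all of $Z$ as one class.

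\begin{lemma}\label{count}
Let $M$ be oriented and $f$ generic. The sign of a double point of the negative class does not depend on the order of its ends, and these signs add up to $\pm\mu(f)$.
\end{lemma}

{\bf Proof}. The Grassmannian of oriented $n$-planes is the complex quadric of dimension $n$, and reversal of orientation is the complex conjugation $\iota$. Let $G^+$ be the oriented Gauss map. The ordered double points in question are the intersections of $G^+$ with $\iota G^+$, and their signs are the intersection signs up to a common factor. Interchanging the two sheets multiplies a sign by $(-1)^n$, and so does applying $\iota$. This proves the first claim.

For odd $n$ the quadric has no rational cohomology in degree $n$, so the intersection number is zero. For $n=2k$ this cohomology has a basis $\xi,\eta^k$, where $\xi$ and $\eta$ are the Euler classes of the tautological bundle and of its orthogonal complement. One has $\xi\eta=0$, and $\eta^{2k}$ and $\xi^2$ take the values $2$ and $2(-1)^k$ on the fundamental class; cf. \cite{T-T}. The involution $\iota$ changes the signs of $\xi$ and $\eta$, and $G^+$ pulls these classes back to the tangent and normal Euler classes. Hence the intersection number is $\pm\frac12(\chi^2-\langle e^k,[M]\rangle^2)=\pm2\mu(f)$.
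\proofend

The intersection number is defined for every immersion and is invariant under regular homotopy, so the second part of Theorem \ref{main} follows. The first part is proved in three stages: we pair the double points, cancel the pairs by changing $\beta$, and then make $\beta$ exact again.

The manifold $Z$ may have many components. To pair the double points, we first join the relevant components.

\begin{lemma}\label{pairs}
After a $C^0$-small regular homotopy, which is an isotopy if $f$ is an embedding, $f$ is generic and all but $\mu(f)$ of its double points split into Whitney pairs.
\end{lemma}

{\bf Proof}. {\it The modification.} Assume $f$ generic. Choose points $p_1,\dots,p_m$, $m\ge2$, with distinct ordinary normal lines, so that each double point has an end among them. Take $\delta>0$ so small that the balls of radius $3\delta$ about the lines $\nu(p_i)$ are disjoint and consist of ordinary lines. Let $\Delta_i\ni p_i$ be the open disc that $\nu$ maps diffeomorphically onto the ball of radius $2\delta$. Let $\n$ be a unit normal field of $g$ on $\Delta_i$, and $\vartheta$ its angle with $\n(p_i)$. Split $\Delta_i$ into the {\it core} $\{\vartheta<\delta\}$ and the {\it collar} $\{\vartheta\ge\delta\}$. These two subsets of $M$ stay fixed while $g$ is changed. Put $(c_i,v_i)=f(p_i)$.

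Near $p_i$, the hypersurface $g$ is a graph over its tangent hyperplane. Make it flat in a tiny neighborhood of $p_i$, keeping $\vartheta<\delta$. Then replace a flat disc by a tiny {\it mushroom}. This is an embedded hypersurface of revolution along whose meridian, traversed inwards, $\vartheta$ increases with non-zero derivative from $0$ to $\pi-\delta$ (the {\it neck}), passes a non-degenerate maximum (the {\it fold}), and decreases with non-zero derivative to $0$ (the {\it cap}). For the meridian one may take a small circular arc tangent to the hyperplane, followed by a large, externally tangent arc centered on the axis, with the junctions smoothed. Finally, change $v$ inside $\Delta_i$ so that
$$v=v_i+|g-c_i|^2\quad\text{on the core}.$$

For small $\delta$ these changes take place in small balls about the points $f(p_i)$, and $g$ is deformed through embeddings on a fixed neighborhood of each $p_i$. So we have a regular homotopy, or an isotopy, of the required kind. On the core we have
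\begin{equation}\label{hess}
\Hess v(\xi,\xi)=2|\xi|^2\quad\text{for }\xi\in\ker d\nu,
\end{equation}
the Hessian being taken in the metric induced by $g$. Therefore the new Gauss map is an immersion. If both ends of a double point lie in one core, then the chord joining their images under $g$ is parallel to their common normal line.

{\it The main components.} Call the parts of a neck and of a cap where $\delta<\vartheta<\pi-\delta$ {\it bands}. The map $\n$ sends a band diffeomorphically onto a centrally symmetric belt in $S^n$.

Fix a band $B$ in $\Delta_i$, and consider the pairs $(p,q)\in Z$ with $p\in B$ and $q$ outside the closed core of $\Delta_i$. They are parametrized by $(q,\n(p))$. This point ranges over the orientation cover of $M^\circ$ with finitely many disjoint closed discs deleted, namely the lifts of that closed core and of the other discs lying over the closed $\delta$-ball about the $i$-th axis. Since $M\setminus M^\circ$ has codimension 2, these pairs form one connected set in each class.

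If bands $B,B'$ belong to different mushrooms, then $B\times B'$ contains pairs of each class. So, after identifying $(p,q)$ with $(q,p)$, all these connected sets lie in a single component of $Z$ for each class. Call these components {\it main}.

Every double point $\{p,q\}$ of the new Gauss map has an end $p$ in some $\Delta_i$. There are five cases.

(a) $q\notin\Delta_i$. If $\nu(p)$ makes an angle at least $2\delta$ with the axis, then $p$ lies in a band. Otherwise $q$ lies in a disc, disjoint from $\Delta_i$, that is mapped diffeomorphically onto the $2\delta$-ball. We can then slide $p$ into a band, staying over this ball, with $q$ following. Either way the pair is in a main component.

(b) Both ends lie in $\Delta_i$, and one of them lies in the collar. The other is then in the closure of a band. Moving the first end slightly outwards shows that the pair is in a main component.

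(c) Both ends lie in the core, $\n(p)=\n(q)$, and one end is in the cap. On the cap, $\n$ is a diffeomorphism onto $\{\vartheta<\pi-\delta\}$. So we can move the other end outwards to the collar, with the first following in the cap, and we arrive at case (b).

(d) Both ends lie in the core, $\n(p)=\n(q)$, and neither is in the cap. Since $\n$ is injective on the neck together with the fold, both ends have $\vartheta<\delta$. They then lie on the graph of a function with small Lipschitz constant, which a nearly axial line meets only once. So this case does not occur.

(e) Both ends lie in the core and $\n(p)=-\n(q)$. All pairs of core points with opposite normals satisfy $\delta\le\vartheta\le\pi-\delta$ at both points, and at most one of the points is on the fold. So these pairs form a compact open subset of $Z$. Call its components {\it exceptional}. Over them $E$ is trivial, because $\n$ misses the axis.

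Now perturb $f$ to a generic immersion, and freeze $g$. Since the Gauss map was an immersion, the new double points are close to the old ones. Compact connected subsets of $Z$ persist, being cut out transversally, and so do the folds. Hence each double point still lies in a main or an exceptional component.

On an exceptional component the signs add up to the Euler number of a trivial bundle, which is zero. They do not depend on the order of the ends, by the local argument of Lemma \ref{count}. So these double points split into Whitney pairs. If $M$ is oriented, Lemma \ref{count} now shows that all but $\mu(f)$ of the double points in the negative main component split into Whitney pairs.

{\it The last component.} It remains to treat the positive main component, or the only one if $M$ is non-orientable. Call it $W$. Take a small ball $O$ about a point of a fold, containing no end of a double point, with coordinates $(u,w)\in\R^{n-1}\times\R$ in which $\nu=(u,w^2)$. The pairs $((u,w),(u,-w))$, $w>0$, form a half-ball in $Z$, and by (c) it lies in $W$. Joining each double point of $W$ to this half-ball by a path gives it a sign. It suffices to create in the half-ball new double points whose signs have any prescribed sum, without affecting the other double points.

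On the half-ball $\alpha=2w\tilde\alpha$, where $\tilde\alpha$ is smooth up to $w=0$ and equals $\Hess v(\partial_w,\cdot)$ there. Write $\tilde\alpha=\alpha'du+\alpha''dw$. By (\ref{hess}), $\alpha''>0$ if $O$ is small. Add to $v$ the function
$$\theta(w/\eps)\,\bigl(w\,\psi(u)+\tfrac12w^2\omega(u)\bigr),$$
where $\theta$ is a cutoff equal to 1 near 0, and $\psi,\omega$ are supported near $u=0$. This function is $C^1$-small if $\psi$ is $C^0$-small and $\eps$ is then taken small. So any new double point has both ends in $O$.

On $w=0$ the effect is to add $d\psi$ to $\alpha'$ and $\omega$ to $\alpha''$, up to terms proportional to $\psi$. Fix finitely many points $u_j$. Choose a $C^0$-small $\psi$ vanishing at these points, with 2-jets there such that the new $\alpha'$ has a non-degenerate zero of prescribed sign at each $u_j$. Choose $\omega$ supported so near the $u_j$ that it vanishes at all other zeros of $\alpha'$, and so that the new $\alpha''$ is negative at each $u_j$.

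Then $\tilde\alpha\ne0$ on $w=0$, so the Gauss map is still an immersion. On the boundary of the half-ball, $\tilde\alpha$ has the direction $-dw$ exactly at the points $(u_j,0)$. Hence its degree there can be made any integer. After perturbing $v$, this degree is the sum of the signs of the new double points.
\proofend

Call an open set $U$ a {\it patch} if a neighborhood of its closure consists of regular points and is embedded by $\nu$. For a patch put
$$N=\{q\in M^\circ\setminus U\mid\nu(q)\in\nu(U)\},$$
and let $x(q)\in U$ be the point with $\nu(x(q))=\nu(q)$. The set $N$ is open in $M$, and $q\mapsto(x(q),q)$ identifies it with an open subset of $Z$. Put $a(q)=\beta(q)-\beta(x(q))$, a covector at $x(q)$. The map $(x,a):N\to T^*U$ is proper, because a limit of graphs of bounded linear functions is again a graph.

The double points with an end in $U$ are the zeros of $a$. Adding to $\beta$ a form supported in $U$ subtracts this form from $a$ and affects no other double points.

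\begin{lemma}\label{formal}
Let $\beta$ be admissible and let $G_\beta$ satisfy {\rm(G3)}. Any Whitney pair can be removed, with no new double points appearing, by perturbing $v$ and adding to $\beta$ a form whose support consists of regular points and contains no end of any other double point.
\end{lemma}

{\bf Proof}. Cover the path joining the two double points by a chain of open balls in $Z$, each contained in the set $N$ of a patch around the first or the second point of a pair. It suffices to prove the following for a ball $D\subset N$:

(i) a zero of $a$ in $D$ can be moved to any non-empty open subset of $D$, keeping its sign;

(ii) two zeros in $D$ of opposite signs can be cancelled.

Take an embedded arc $\gamma$ in $D$ that passes through the given zeros at interior points, meets no other zeros, and in case (i) visits the given subset. Along it $a(\gamma(s))=\kappa(s)\tau(s)$, where $\tau$ is a smooth unit covector and $\kappa$ has simple zeros. We can arrange three conditions.

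\begin{enumerate}
\item $x\circ\gamma$ is an embedding, and $\gamma$ meets the critical set of $x$ only at finitely many folds.
\item If $q\ne\gamma(s)$ and $x(q)=x(\gamma(s))$, then $a(q)\notin\R\tau(s)$.
\item At the folds on $\gamma$ we have $da(\xi)\notin\R\tau$, where $\xi$ spans $\ker dx$.
\end{enumerate}

The first follows from (G1), since $n\ge3$. For the second, the pairs $q\ne q'$ with $x(q)=x(q')$ form an $n$-manifold by (G2), and linear dependence of $a(q),a(q')$ has codimension $n-1$. So for generic $v$ the points to be avoided form a set of dimension 1, which a generic arc misses. Near a given zero, where $x$ is a finite covering, condition 2 is ensured by choosing the direction of $\gamma$. The third condition fails only on a subset of codimension $n-1$ of the fold.

Choose coordinates $(s,u)$ near $x\circ\gamma$ and $(s,y)$ near $\gamma$, with $s\circ x=s$, so that the arcs are $u=0$ and $y=0$. Along $\gamma$, let $P=\partial u/\partial y$, and let $Q$ be the $y$-derivative of $a$ modulo $\tau(s)$. Both are square matrices of order $n-1$. Extend $\tau$ by
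$$\tau(s,u)=\tau(s)+T(s)u,$$
where $T(s)$ takes values in a complement of $\tau(s)$. The component of $a$ transverse to $\tau\circ x$ vanishes on $\gamma$, and its $y$-derivative there is $Q-\kappa TP$.

We claim that $T$ can be chosen so that this matrix is invertible. At a zero of $\kappa$, the Jacobian of $a$ equals $\kappa'\det Q$. In case (ii), $\kappa'$ has opposite signs at the two zeros, so $\det Q$ has the same sign at both. Call the sign of $\det Q$ at the given zeros the right sign, and put $T=0$ near them. At a fold, $P$ has rank $n-2\ge1$, and $Q$ does not vanish on its kernel by condition 3. So $T$ can be chosen near the fold to give the determinant the right sign. On the remaining intervals $P$ is invertible and $\kappa\ne0$, so $Q-\kappa TP$ is arbitrary. The claim follows, since the matrices with determinant of a given sign form a connected set.

By the claim, condition 2 and properness, for any $R$ there is a thin tube about $x\circ\gamma$ over which every point with $|a|\le R$ and $a\in\R\tau$ lies on $\gamma$. Add to $\beta$ the form $\rho\tau$, where $\rho$ is supported in this tube and bounded independently of its thickness. The zeros of $a-\rho\tau$ over the tube are then the zeros of $\kappa-\rho$ on $\gamma$. Their signs are those of $(\kappa-\rho)'$, up to a common factor. The function $\kappa-\rho$ can be prescribed at will away from the endpoints of the arc, and this gives (i) and (ii).
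\proofend

The next lemma is what allows us to return from forms to functions.

\begin{lemma}\label{pump}
Let $U\subset\R^{n-1}\times\R$, $n\ge3$, be an open set with coordinates $(z,t)$, and let $N$ be an $n$-manifold. Let $x:N\to U$ be a smooth map and $a=a_z\,dz+a_t\,dt$ a smooth field of covectors along it. Assume the following.

{\rm(i)} The map $(x,a_z)$ is proper, $0$ is a regular value of $a_z$, and $x$ is injective on the curve $\Gamma=\{a_z=0\}$.

{\rm(ii)} All but countably many points of $\Gamma$ are {\rm good}: $x$ is a local diffeomorphism there, and the matrix $H=\partial a_z/\partial z$ is invertible and not symmetric.

{\rm(iii)} There is a locally constant $\sigma:\Gamma\to\{\pm1\}$ such that the set $K=\{q\in\Gamma\mid\sigma a_t\ge0\}$ is compact.

Then there is an arbitrarily $C^0$-small, compactly supported smooth function $\phi$ on $U$ such that $a(q)\ne d\phi(x(q))$ for all $q\in N$.
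\end{lemma}

{\bf Proof}. Identify $\Gamma$ with its image, which is a closed subset of $U$. Near a good point it is a graph $z=\zeta(t)$. We shall achieve $\sigma(\partial_t\phi-a_t)>0$ at every point where $a_z=\partial_z\phi$.

{\it Step 1: reduction to the case when $K$ consists of good points.} Cover $K$ by finitely many disjoint circles and compact arcs of $\Gamma$, the arcs having good endpoints outside $K$. Let $\lambda$ equal $\sigma$ near these curves, let it decay to zero as a function of $t$ just beyond the endpoints, and cut it off away from $\Gamma$. We obtain a compactly supported function with $\partial_z\lambda=0$ near $\Gamma$, with $\sigma\lambda\ge0$ on $\Gamma$, and with $\sigma\lambda=1$ near $K$. For a large constant $L$ we have $\sigma(L\lambda-a_t)>0$ on $\Gamma$.

The values of $t$ at the points of $\Gamma\cap\operatorname{supp}\lambda$ that are not good form a countable compact set. So there is an arbitrarily $C^0$-small function $b(t)$ such that, on the relevant range of $t$, we have $b'=L$ outside finitely many closed intervals missing this set. Put $\phi_1=\lambda b$.

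Near $\Gamma$ we have $\partial_z\phi_1=0$. Over the rest of $\operatorname{supp}\lambda$, $|a_z|$ is bounded below, by properness. Hence for small $b$, replacing $a$ by $a-d\phi_1$ changes neither $\Gamma$ nor $H$. On $\Gamma$, outside the chosen intervals,
$$\sigma(\partial_t\phi_1-a_t)=\sigma(L\lambda-a_t)+\sigma b\,\partial_t\lambda>0.$$
So the new set $K$ consists of good points.

{\it Step 2.} Now $K$ is covered by finitely many disjoint compact arcs of good points, with endpoints outside $K$. We treat them separately. Let $\gamma(t)=(\zeta(t),t)$, $t\in I$, be one of them. Choose a thin tube $|z-\zeta(t)|\le r$, $t\in I$, such that $a$ is a 1-form on it along the sheet of $N$ through the arc, $\partial a_z/\partial z$ is close to $H(t)$ on this sheet, and $|a_z|$ is bounded below at all other points of $N$ over the tube.

Choose a function $m(t)$, vanishing near the ends of $I$, with $\sigma(a_t(\gamma(t))+m(t))<0$ on $I$. The kernel of $H-H^T$ has codimension at least 2, so there is a smooth vector function $e_1(t)$ that avoids it. Taking $e_2$ proportional to $(H-H^T)e_1$ and cutting off $e_1$, we get vector functions that vanish near the ends of $I$ and satisfy
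$$\tfrac12\,e_2\cdot(H-H^T)e_1=m.$$
Put $w(t,\theta)=e_1\cos\theta+e_2\sin\theta$. The mean of $w_\theta\cdot Hw$ over $\theta$ equals $m$. Hence $w_\theta\cdot Hw=m+F_\theta$, where $F(t,\theta)$ is periodic in $\theta$ and vanishes near the ends of $I$.

For large $k$ define
$$\zeta_k(t)=\zeta(t)+k^{-1}w(t,k^2t),\quad\gamma_k(t)=(\zeta_k(t),t),\quad B(t)=k^{-2}F(t,k^2t).$$
Then $a_z(\gamma_k)=k^{-1}Hw+O(k^{-2})$ and $\zeta_k'=kw_\theta+O(1)$. Therefore
\begin{equation}\label{area}
B'-a(\gamma_k')=-a_t(\gamma)-m+O(1/k),
\end{equation}
and this has the sign $\sigma$ for large $k$. Let $\theta_0$ be a fixed cutoff, equal to 1 near $0$ and supported in the ball of radius $r$. Put
$$\phi_2(z,t)=\theta_0(z-\zeta(t))\,\bigl[B(t)+a_z(\gamma_k(t))\cdot(z-\zeta_k(t))\bigr].$$
This function vanishes near the ends of $I$. Together with its $z$-derivatives of order at most 2, it is $O(1/k)$. So, for each $t$, the equation $a_z=\partial_z\phi_2$ has exactly one solution over the tube, namely $\gamma_k(t)$. Differentiating the identity $\phi_2(\gamma_k(t))=B(t)$, we find at this solution
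$$\partial_t\phi_2-a_t=B'-a(\gamma_k'),$$
which has the sign $\sigma$ by (\ref{area}). The sum of $\phi_1$ and the functions $\phi_2$ for all the arcs is the required $\phi$.
\proofend

\begin{remark}{\rm
Non-symmetry of $H$ is essential. For $N=U=\R^n$ and $a=d(|z|^2+t^3-t)$ all the other hypotheses hold, but a strict local minimum cannot be removed by a $C^0$-small perturbation. In Step 2, the term $m$ is the flux of $da$ through the small loops of the helix $\gamma_k$, per unit time.}
\end{remark}

We now finish the proof of Theorem \ref{main}. Apply Lemma \ref{pairs}, and then apply Lemma \ref{formal} to the Whitney pairs one after another. They remain Whitney pairs, since $Z$ does not change. We obtain an admissible $\beta$ for which $G_\beta$ is an immersion with $\mu(f)$ transverse double points, whose ends lie outside the support of $\beta-dv$. Cover this support by finitely many coordinate patches whose closures contain none of these ends. A partition of unity gives a finite sum
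\begin{equation}\label{sum}
\beta=dv+\sum_j\rho_j\,dt_j,
\end{equation}
where $\rho_j$ has compact support in a patch $U_j$ and $t_j$ is one of its coordinates.

We may choose the coordinates so that the closed set
$$S_j=\{p\in U_j\mid dg(\ker dt_j|_p)=dg(T_qM)\text{ for some }q\notin M^\circ\}$$
is countable. Indeed, the pairs $(p,q)$ with $p\in U_j$, $q\notin M^\circ$ and $\nu(p)\perp dg(T_qM)$ form an $(n-1)$-manifold. In coordinates, $dg(T_qM)$ defines a map from it to $\RP^{n-1}$. By Sard's theorem, a generic linear change of coordinates makes the coordinate hyperplanes regular values of this map.

We remove the terms of (\ref{sum}) one at a time. Drop the index $j$, write the coordinates as $(z,t)$, and put $\beta_0=\beta-\rho\,dt$. With $N$ and $x$ as before, now let
$$a(q)=\beta(q)-\beta_0(x(q)).$$
No double point has an end in $U$, so $a\ne\rho\,dt$ everywhere. After perturbing $v$, we check the hypotheses of Lemma \ref{pump} over $U\setminus S$.

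(i) Suppose that $x(q_i)\to p\in U$, that $a_z(q_i)$ is bounded, and that $q_i\to q\in M$. If $q\in M^\circ$, then $q\in N$. Otherwise the plane $G_\beta(q)$ projects onto a space containing $dg(\ker dt|_p)$, and so $p\in S$. Thus $(x,a_z)$ is proper over $U\setminus S$.

The covector $a(q)$ can be varied arbitrarily by changing $dv$ at $q$. So for generic $v$ the set $\Gamma$ is cut out transversally. It misses $x^{-1}(S)$, which has dimension $n-2$ by (G1). The pairs $q\ne q'$ with $x(q)=x(q')$ form an $n$-manifold, on which $a_z(q)=a_z(q')=0$ imposes $2(n-1)>n$ conditions. So $x$ is injective on $\Gamma$.

(ii) Let $q$ be regular, $p=x(q)$, and $A=(d\nu_q)^{-1}d\nu_p$. As a bilinear form on $\ker dt$,
$$H(X,Y)=\Hess v_q(AX,Y)-\Hess v_p(X,Y)+\dots,$$
where the dots do not involve the second derivatives of $v$. Hence $\det H$ is a non-zero polynomial in $\Hess v_p$.

Suppose that the antisymmetric part of $H$ is independent of $\Hess v_q$. Then the symmetric products $AX\odot Y$ and $X\odot AY$ coincide for all $X,Y\in\ker dt$. As $\dim\ker dt\ge2$, this forces $A$ to act on $\ker dt$ as a scalar $c$. Then $d\nu_p-c\,d\nu_q$ has rank at most 1, which by (G2) happens only in codimension 1.

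So each way of failing to be good, including non-regularity of $q$, imposes at least one condition in addition to $a_z=0$. For generic $v$, only countably many points of $\Gamma$ are not good.

(iii) Let $\sigma$ be the sign of $\rho-a_t$ on $\Gamma$. Then $K$ consists of the points of $\Gamma$ where $a_t$ lies between $0$ and $\rho$. It lies over $\operatorname{supp}\rho$, and it is compact because $(x,a)$ is proper.

Lemma \ref{pump} gives a function $\phi$ with compact support in $U\setminus S$ such that $a\ne d\phi$ over $U\setminus S$. Over $S$ this holds as well, since $a_z\ne0$ there. So $G_{\beta_0+d\phi}$ has no double point with an end in $U$. It is an immersion, and it agrees with $G_\beta$ outside $U$. Replacing $v$ by $v+\phi$, we have removed one term from (\ref{sum}). After finitely many steps $\beta=dv$, and the Gauss map of $(g,v)$ has exactly $\mu(f)$ double points.

Since $g$ was frozen, each change of $v$ has been either $C^1$-small, or $C^0$-small and supported in the closure of a patch. Linear interpolation therefore gives regular homotopies. If $f$ is an embedding, they are isotopies. This is clear for changes of the first kind. For the second kind, the pairs $p\ne q$ with $g(p)=g(q)$ and $p$ in the closure of the patch form a compact set, on which $|v(p)-v(q)|$ is bounded below. Theorem \ref{main} is proved.

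\section{Loops on ruled surfaces. Open questions}

Let us prove Theorem \ref{ruled}. Put $\varphi=xy+h(x)$ and $Y=y+h'(x)$. Then $\nabla\varphi=(Y,x)$ is a diffeomorphism of the plane with Jacobian $-1$. Suppose that the graph of $\varphi$ carries a skew loop, and let $\gamma=(x,y)$ be its projection to the plane. The function $x$ is not constant on any arc of the loop, since such an arc would be straight.

\begin{lemma}\label{mono}
The loop splits into finitely many arcs on which $x$ is monotone.
\end{lemma}

{\bf Proof}. It suffices to work near a point where $x'=0$. There we take $y$ as the parameter, on a compact interval $J$ so short that $Y$ increases. The tangent direction is $(m,1,w)$, where $m=dx/dy$ and $w=x+Ym$. The plane arc $y\mapsto(m,w)$ is simple, because the loop is skew.

We claim that, on a small enough neighborhood $J'$ of our point, $x$ takes no regular value $c$ of $x|_J$ three times. Suppose it does. The arc misses the point $(0,c)$. If $J'$ is small, some disc centered at $(0,c)$ contains the image of $J'$ in its interior and does not contain the images of the endpoints of $J$. Extend $J'$ in both directions until the arc first reaches the boundary circle. The resulting crosscut of the disc is simple, so along it the argument of $(m,w-c)$ changes by less than $2\pi$.

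On the other hand, $(m,w-c)=m(1,Y)+(x-c)(0,1)$. Hence the angle from $(1,Y)$ to this vector is a multiple of $\pi$ exactly when $x=c$. At such a point it increases, whichever sign $m$ has. So it grows by at least $2\pi$ along the crosscut. The argument of $(1,Y)$ also increases, and this contradiction proves the claim.

If $x$ were not piecewise monotone on $J'$, there would be five points of $J'$ between which $x$ alternately rises and falls, by amounts $l_1,\dots,l_4>0$. Either $l_1+l_3>l_2$ or $l_2+l_4>l_3$. In both cases a whole interval of values is taken three times. By Sard's theorem this contradicts the claim.
\proofend

Parametrize $\gamma$ by arclength, with period $L$. Write $\gamma'=(\cos\theta,\sin\theta)$ and $\zeta=\nabla\varphi\cdot\gamma'$. For $s<t<s+L$, let $\Delta$ denote the increment from $s$ to $t$, and put
$$V(s,t)=(V_1,V_2)=\bigl(\gamma'(s)\cdot\Delta\nabla\varphi,\ \gamma'(t)\cdot\Delta\nabla\varphi\bigr).$$
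This field replaces the gradient of the function used for quadrics in \cite{Wh,Ta}. Let $\omega$ be the winding number of $s\mapsto V(s,s+\eta)$ for small $\eta>0$. We show that $\omega\ge0$ and that $\omega\le-1$.

If $V=0$ and $\Delta\nabla\varphi\ne0$, the two tangents of the loop are parallel. So $V$ vanishes only at double points of $\gamma$. These are transverse, since the loop is skew, and hence finite in number. At such a point $V$ is obtained from $\Delta\nabla\varphi$ by a matrix of determinant $\sin\Delta\theta$. The Jacobian of $\Delta\nabla\varphi$ with respect to $(s,t)$ is also $\sin\Delta\theta$. So every zero of $V$ has index $+1$.

The vector $-V(t,s+L)$ is $V(s,t)$ with its components interchanged. Therefore the sum of the indices in the annulus $\eta\le t-s\le L-\eta$ equals $2\omega$. Thus $\omega\ge0$.

From now on $t=s+\eta$. Let $A=(V_1+V_2)/2$ and $B=V_2-V_1$, so that $(A,B)$ has winding number $\omega$. We have $\Delta\gamma'=\lambda\n$, where $\lambda=2\sin(\Delta\theta/2)$ and $\n$ is the unit vector obtained by rotating the bisector of $\gamma'(s),\gamma'(t)$ through $\pi/2$. Hence
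$$B=\lambda D,\quad D=\n\cdot\Delta\nabla\varphi,\quad
\Delta\zeta=A+\tfrac\lambda2\,\n\cdot\bigl(\nabla\varphi(\gamma(s))+\nabla\varphi(\gamma(t))\bigr).$$
So $(\lambda,A)$ is obtained from the chord $(\Delta\theta,\Delta\zeta)$ of the curve $T=(\theta,\zeta)$ by a triangular matrix with positive diagonal. The two vectors have the same winding number.

This winding number is $0$ or $\pm1$. If $\gamma$ has rotation number zero, then $T$ is a Jordan curve. It can be deformed to a circle through Jordan curves, so its chords wind once. Otherwise $T$ is injective on $\R$. Increasing $\eta$ to $L$ then deforms the chord, through non-zero vectors, to a constant one.

As $\eta\to0$, both $V_1/\eta$ and $V_2/\eta$ tend uniformly to $x'(2y'+h''x')$. The two factors have no common zeros. The uniform limit of $D/\eta$ equals $-1$ at the zeros of the first factor and $+1$ at those of the second.

Enclose these two closed sets in the interiors of finitely many disjoint closed intervals, of the first and the second kind respectively, on which the limit of $D/\eta$ has no zeros. For small $\eta$ we have $A\ne0$ outside their interiors. On each interval, join the initial and final values of $(A,B)$ to the axis $B=0$ without crossing $A=0$. The resulting path makes a half-integer number of turns. Let $\omega_1$ and $\omega_2$ be the totals for the two kinds.

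Then $\omega=\omega_1+\omega_2$. Since $B=\lambda D$, the vector $(A,\lambda)$ has winding number $-\omega_1+\omega_2$. Consequently
\begin{equation}\label{wind}
\omega\le2\omega_1+1.
\end{equation}

It remains to compute $\omega_1$. We may assume that on each interval of the first kind $y'$ and $Y'$ have the same constant sign. Up to this common sign and a positive factor in each component, $V$ equals
$$\Bigl(\Delta x+\frac{|\Delta Y|}{|y'(s)|}\,x'(s),\ \ \Delta x+\frac{|\Delta Y|}{|y'(t)|}\,x'(t)\Bigr).$$
While $x$ is monotone on $[s,t]$, both components have the sign of $\Delta x$. By Lemma \ref{mono}, for small $\eta$ the interval $[s,t]$ contains at most one local extremum of $x$. While it passes a minimum, $x'(s)\le0\le x'(t)$. So the vector goes from the negative quadrant to the positive one, and its first component never exceeds its second. This is half a turn clockwise. A maximum likewise gives half a turn clockwise.

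The function $x$ has at least two extrema, so $\omega_1\le-1$. By (\ref{wind}), $\omega\le-1$. This contradiction proves Theorem \ref{ruled}.
\medskip

Three questions remain open.
\smallskip

{\bf Problem 1}. Is every knotted torus in $\R^4$ isotopic to a skew brane? Which non-orientable surfaces are skew branes? For $n=2$ the general position arguments of Lemma \ref{formal} fail, and the matrix $H$ of Lemma \ref{pump} is always symmetric.
\smallskip

{\bf Problem 2}. Does every strictly convex hypersurface in $\R^{n+2}$ that is not a quadric contain a skew brane? If so, which manifolds occur? For $n=1$ the first question is answered in \cite{G-S}.
\smallskip

{\bf Problem 3}. Does every point of negative curvature on a surface have a neighborhood free of skew loops? Our computation of $\omega_1$ uses that one family of asymptotic curves consists of straight lines.

\end{document}
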